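\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Blowup and flop formulae]
{A short proof of the blowup and flop formulae for Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of the two formulae of Hu and Li for Donaldson-Thomas
invariants, for the blowup of a point and for a flop of $(-1,-1)$-curves. Both are
obtained from the degeneration formula by a single inequality on the projective
completion of the normal bundle.
\end{abstract}

\maketitle

\section{\bf Introduction}

The Hilbert schemes of curves on a smooth projective $3$-fold $X$ carry virtual
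classes \cite{Thomas}. Integrals over these classes are the Donaldson-Thomas
invariants considered in \cite{MNOP1, MNOP2}. They do not change when $X$ is
deformed, and it is natural to ask what a birational modification does to them.

In Gromov-Witten theory this question was treated by Li and Ruan \cite{L-R} for
flops and by Hu \cite{Hu} for blowups. Hu and Li \cite{H-L} proved the two
corresponding theorems for Donaldson-Thomas invariants. The reduced invariants are
unchanged by the blowup of a point, and a flop of $(-1,-1)$-curves changes their
generating series only through a universal factor. These are Theorems 3.1 and 4.2 in
the arXiv version of \cite{H-L}, to which we refer throughout. Ke extended the
results to descendents, stable pairs and $(0,-2)$-curves \cite{Ke1, Ke2}. For
Calabi-Yau $3$-folds, flop formulae were also obtained through derived categories by
Toda \cite{Toda} and Calabrese \cite{Cal}. Here we reprove both theorems of
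\cite{H-L}, for all $X$ and with descendents allowed.

Like \cite{H-L, Ke1, Ke2}, we take the degeneration formula \cite{MNOP2, L-W} as
given. What we simplify is the passage from that formula to the theorems. The earlier
proofs degenerate $X$ at a point, $X$ along a curve, and the blowup along its
exceptional divisor, and analyse each degeneration separately. The main device is to
balance the degrees of the insertions and of Nakajima classes against three virtual
dimensions. We observe instead that the degeneration formulae for $X$ and for its
blowup have the same index set, and that corresponding local terms have the same
dimension. For a center of codimension $r\ge 2$, these terms are cycles of dimension
$(r+1)k$ on a variety of dimension $2k$, so they vanish unless $k=0$. This one
inequality, which involves neither $X$ nor the insertions, settles all the cases
together. We need no Nakajima basis, no dimension constraint on $X$, no description
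of cones of curves, and no degeneration with more than two components. For the
analytic continuation in the flop formula, \cite{H-L} uses the local
Gromov-Witten/Donaldson-Thomas correspondence and the Hodge integrals of \cite{F-P}.
We use only the Donaldson-Thomas series of the resolved conifold.

Several ingredients are borrowed. The degenerations are those of \cite{H-L},
following \cite{L-R, Hu}. Lemma \ref{vanishing} is a local form of the dimension
count in those papers, and arguments of this type are standard in relative theories
(see for example \cite{MOOP}). Comparing the two sides of a flop through the absolute
invariants of their common blowup is an idea of Ke \cite{Ke2}, and so is the Claim in
section 4.

Section 2 fixes notation and states the results that we quote. Section 3 proves the
blowup formula for a point and for a $(-1,-1)$-curve simultaneously. Section 4
deduces the flop formula, with no further degeneration.

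\section{\bf Preliminaries}

We work over $\mathbb C$. Curve classes lie in $H_2(X)=H_2(X,\Z)$, and all other
(co)homology has real coefficients. The class $0$ counts as effective.

Let $X$ be a smooth projective $3$-fold. The space $I_n(X,\beta)$ parametrizes
subschemes of dimension $\le 1$ with class $\beta$ and holomorphic Euler
characteristic $n$. Let $\mathfrak I$ be the universal ideal sheaf on
$I_n(X,\beta)\times X$. For $\gamma\in H^l(X)$, the insertion $\tilde\tau_j(\gamma)$
is the cap product with
\[
(-1)^{j+1}\pi_{1*}\big(ch_{j+2}(\mathfrak I)\cdot\pi_2^*\gamma\big)
\in H^{2j+l-2}(I_n(X,\beta)).
\]
In particular $\tilde\tau_0(\gamma)=0$ if $l=0$. We write
$\omega=\prod_i\tilde\tau_{j_i}(\gamma_i)$ and
$f^*\omega=\prod_i\tilde\tau_{j_i}(f^*\gamma_i)$, and we omit $\omega$ when the
product is empty. The reduced partition functions are
\[
Z'(X\mid\omega)_\beta=
\frac{\sum_n q^n\int_{[I_n(X,\beta)]^{vir}}\omega}
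     {\sum_n q^n\int_{[I_n(X,0)]^{vir}}1},
\qquad
Z'(X;v\mid\omega)=\sum_\beta Z'(X\mid\omega)_\beta\, v^\beta .
\]
Only effective classes occur, so such series in $v$ can be multiplied.

Let $S$ be a smooth divisor in a smooth projective $3$-fold $V$. Let $b\in H_2(V)$
and $k=S\cdot b$. The relative moduli space $I_n(V/S,b)$ of \cite[\S3.2]{MNOP2} and
\cite{L-W} is proper, and is empty unless $b$ is effective and $k\ge0$. It has a
virtual class of complex dimension $c_1(V)\cdot b$. Intersection with $S$ gives a
morphism $\epsilon$ to $\Hilb(S,k)$, which is smooth and projective of dimension
$2k$. We regard the relative partition function as a homology class:
\[
Z'(V/S\mid\omega)_b=
\frac{\sum_n q^n\,\epsilon_*\big(\omega\cap[I_n(V/S,b)]^{vir}\big)}
     {\sum_n q^n\int_{[I_n(V/S,0)]^{vir}}1}
\ \in\ H_*(\Hilb(S,k))((q)).
\]
For $k=0$ this is a series with scalar coefficients, and $Z'(V/S)_0=1$.

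\begin{lemma}\label{vanishing}
If $c_1(V)\cdot b>2\,S\cdot b$, then $Z'(V/S)_b=0$.
\end{lemma}
\begin{proof}
Its coefficients are classes of complex dimension $c_1(V)\cdot b$ on a variety of
dimension $2\,S\cdot b$.
\end{proof}

We use the degeneration formula only for deformations to the normal cone. Let $W$ be
a smooth connected proper subvariety of a smooth projective $3$-fold $Y$. The blowup
of $Y\times\mathbb C$ along $W\times 0$ has central fiber $V_1\cup_S V_2$, where
\[
V_1={\rm Bl}_WY,\qquad V_2=\PP(N_{W/Y}\oplus\OO),\qquad S=\PP(N_{W/Y}).
\]
Here $\PP$ denotes the space of lines. Let $\sigma_i\colon V_i\to Y$ be the natural
maps. If all the classes in $\omega$ restrict to zero on $W$, then no insertion is
carried by $V_2$, and the formula reads
\begin{equation}\label{degeneration}
Z'(Y\mid\omega)_\beta=
\sum_{\substack{\sigma_{1*}b_1+\sigma_{2*}b_2=\beta\\ S\cdot b_1=S\cdot b_2=k\ge0}}
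q^{-k}\,\big\langle Z'(V_1/S\mid\sigma_1^*\omega)_{b_1},\ Z'(V_2/S)_{b_2}\big\rangle ,
\end{equation}
where $\langle\ ,\ \rangle$ is the intersection pairing of $\Hilb(S,k)$. It is stated
in \cite[\S3.4]{MNOP2}, with the pairing written in a basis, and proved in
\cite[Theorems 1.3 and 1.4]{L-W}. (The latter paper fixes Hilbert polynomials rather
than curve classes. The image of the curve class in $H_2(Y)$ is locally constant in
families, so the identity of cycles proved there holds for each $\beta$ separately.)

Next let $p\colon\tilde X\to X$ be the blowup of a smooth connected center of
codimension $r\ge2$, with exceptional divisor $E$. Put
$p^!=PD\circ p^*\circ PD^{-1}$. Then $H_2(\tilde X)=p^!H_2(X)\oplus\Z e$, where $e$
is a line in a fiber of $p$ and $E\cdot e=-1$, and
$c_1(\tilde X)=p^*c_1(X)-(r-1)E$. Consequently
\begin{equation}\label{shriek}
p^!H_2(X)=\{b\mid E\cdot b=0\},\qquad p_*p^!\beta=\beta,\qquad
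c_1(\tilde X)\cdot p^!\beta=c_1(X)\cdot\beta .
\end{equation}

Finally we quote the series of the resolved conifold, which is needed only for the
last assertion of Theorem \ref{flopthm}. If $C$ is the zero section of
$P=\PP(\OO_{\PP^1}(-1)^{\oplus2}\oplus\OO_{\PP^1})$, then
\begin{equation}\label{conifold}
\sum_{m\ge0}Z'(P)_{m[C]}\,x^m=\Pi(q,x):=\prod_{n\ge1}\big(1-(-q)^nx\big)^n .
\end{equation}
This comes from torus localization. The contributions of the four fixed points at
infinity cancel in the reduced series. What is left is the signed count of partitions
in \cite[Theorem 2]{MNOP1}, which is summed in \cite[\S\S2.3--2.4]{B-B}.

\section{\bf Blowup of a point or a $(-1,-1)$-curve and a blowup formula}

Let $X$ be a smooth projective $3$-fold. Let $C\subset X$ be either a point or a
$(-1,-1)$-curve, that is, a smooth rational curve with normal bundle
$\OO(-1)^{\oplus2}$. Write $N$ for the normal bundle of $C$ and $r\in\{3,2\}$ for its
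rank. Let $p\colon\tilde X\to X$ be the blowup of $C$, with exceptional divisor $E$.

Put $P=\PP(N\oplus\OO)$. Let $S\subset P$ be the divisor at infinity, and let
$\pi\colon P\to C\subset X$ be the projection. In both cases $c_1(C)+c_1(N)=0$, so the
Euler sequence gives
\begin{equation}\label{index}
c_1(P)=(r+1)S .
\end{equation}
Let $\rho\colon\tilde P\to P$ be the blowup of the zero section $C\subset P$, with
exceptional divisor $F$. It is an isomorphism near $S$. Blowing up the zero section
of $N$ gives the total space of $N_{E/\tilde X}$. Hence
$\tilde P=\PP(N_{E/\tilde X}\oplus\OO)$, with zero section $F$ and infinity section
$S$. The projection $\tilde\pi\colon\tilde P\to E\subset\tilde X$ satisfies
\begin{equation}\label{sections}
p\circ\tilde\pi=\pi\circ\rho,\qquad \tilde\pi^*E=F-S .
\end{equation}
Thus deformation to the normal cone of $C$ takes $X$ to $\tilde X\cup P$, and
deformation to the normal cone of $E$ takes $\tilde X$ to $\tilde X\cup\tilde P$.

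\begin{theorem}\label{blowupthm}
Let $\beta\in H_2(X)$, and let the classes in $\omega$ restrict to zero on $C$.
\begin{enumerate}
\item[(i)] If $C$ is a point, then
\[
Z'(X\mid\omega)_\beta=Z'(\tilde X\mid p^*\omega)_{p^!\beta}.
\]
The same equality holds for $\omega=\prod_i\tilde\tau_0(\gamma_i)$ with arbitrary
$\gamma_i\in H^*(X,\R)$.
\item[(ii)] There is a series $G(q,x)=\sum_{m\ge0}G_m(q)x^m$ with $G_0=1$, independent
of $X$, $C$, $\beta$ and $\omega$, such that if $C$ is a $(-1,-1)$-curve, then
\[
Z'(X\mid\omega)_\beta=\sum_{m\ge0}G_m\cdot Z'(\tilde X\mid p^*\omega)_{p^!(\beta-m[C])}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Formula (\ref{degeneration}) for $C\subset X$ is
\begin{equation}\label{first}
Z'(X\mid\omega)_\beta=\sum_{(a,b)}q^{-k}\,
\big\langle Z'(\tilde X/E\mid p^*\omega)_a,\ Z'(P/S)_b\big\rangle ,
\end{equation}
summed over the pairs $(a,b)$ with $p_*a+\pi_*b=\beta$ and
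$E\cdot a=S\cdot b=k\ge0$.

\medskip
\noindent{\bf Claim:} Summing over the same pairs, we have
\begin{equation}\label{second}
Z'(\tilde X\mid p^*\omega)_{p^!\beta}=\sum_{(a,b)}q^{-k}\,
\big\langle Z'(\tilde X/E\mid p^*\omega)_a,\ Z'(\tilde P/S)_{\rho^!b}\big\rangle .
\end{equation}

Apply (\ref{degeneration}) to $E\subset\tilde X$. The sum is over pairs
$(a,\tilde b)$ with $E\cdot a=S\cdot\tilde b\ge0$ and
$a+\tilde\pi_*\tilde b=p^!\beta$. Given the first condition, (\ref{sections}) yields
\[
E\cdot(a+\tilde\pi_*\tilde b)=F\cdot\tilde b,\qquad
p_*(a+\tilde\pi_*\tilde b)=p_*a+\pi_*\rho_*\tilde b .
\]
By (\ref{shriek}) for $p$ and for $\rho$, the second condition therefore says exactly
that $\tilde b=\rho^!b$ with $p_*a+\pi_*b=\beta$. Since $S\cdot\rho^!b=S\cdot b$, the
claim follows.

\medskip
Now (\ref{shriek}) and (\ref{index}) give
\[
c_1(\tilde P)\cdot\rho^!b=c_1(P)\cdot b=(r+1)k ,
\]
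which exceeds $2k$ when $k>0$. By Lemma \ref{vanishing}, only the terms with $k=0$
remain in (\ref{first}) and (\ref{second}). In these terms $E\cdot a=0$, so
$a=p^!(\beta-\pi_*b)$.

(i) Here $P=\PP^3$ and $S$ is a plane, so $k=0$ forces $b=0$. Both sums reduce to
$Z'(\tilde X/E\mid p^*\omega)_{p^!\beta}$. For the last sentence of (i), we may take
the $\gamma_i$ homogeneous. Classes of positive degree restrict to zero on a point,
and if some $\gamma_i$ has degree $0$, then both sides vanish.

(ii) Here $H_2(P)$ is generated by $[C]$ and a line in a fiber, on which $S$ has
degrees $0$ and $1$. So $k=0$ forces $b=m[C]$, and only $m\ge0$ contributes. Put
$R=\sum_\alpha Z'(\tilde X/E\mid p^*\omega)_{p^!\alpha}\,v^\alpha$ and
\[
A(x)=\sum_{m\ge0}Z'(P/S)_{m[C]}\,x^m,\qquad
\tilde A(x)=\sum_{m\ge0}Z'(\tilde P/S)_{m\rho^![C]}\,x^m .
\]
Then (\ref{first}) and (\ref{second}) are the coefficients of $v^\beta$ in
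$R\cdot A(v^{[C]})$ and $R\cdot\tilde A(v^{[C]})$. The series $A$ and $\tilde A$ have
constant term $1$ and do not depend on $X$, $C$, $\beta$ or $\omega$. Take
$G=A/\tilde A$.
\end{proof}

The terms of (\ref{second}) with $k>0$ are discarded on homological grounds in the
arXiv version of \cite{H-L}, but some dimension argument is needed for them, as in
\cite{Ke1}. For example, if $\beta$ is a line in $X=\PP^3$ and $b$ is a line in
$P=\PP^3$, then $(p^!\beta-e,\rho^!b)$ is an effective splitting with $k=1$.

\section{\bf The common blowup and a flop formula}

Let $\Gamma_1,\ldots,\Gamma_\ell$ be disjoint, numerically equivalent
$(-1,-1)$-curves in a smooth projective $3$-fold $X$, and suppose that their flop
$X^f$ is projective. This covers the extremal contractions considered in \cite{H-L}.
The blowup of $X$ along all the $\Gamma_i$ is also the blowup of $X^f$ along the
flopped curves $\Gamma_i^f$:
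\[
X\ \stackrel{\mu}{\longleftarrow}\ \tilde X\ \stackrel{\nu}{\longrightarrow}\ X^f .
\]
Let $E_i\cong\PP^1\times\PP^1$ be the exceptional divisors. By (\ref{shriek}), $\mu^!$
and $\nu^!$ identify $H_2(X)$ and $H_2(X^f)$ with the same group
\[
\Lambda=\{b\in H_2(\tilde X)\mid E_i\cdot b=0\ \text{for all } i\}.
\]
We take all exponents of $v$ in $\Lambda$, and put
$\phi_*=\nu_*\mu^!\colon H_2(X)\to H_2(X^f)$. Both rulings of $E_i$ have degree $-1$
on $E_i$, so their difference lies in $\Lambda$. Pushing it forward by $\mu$ and by
$\nu$ shows that $\phi_*[\Gamma_i]=-[\Gamma_i^f]$.

On cohomology put $\phi^*=\mu_*\nu^*$. For a divisor $B$ on $X^f$ we have
$B\cdot\phi_*\alpha=\phi^*B\cdot\alpha$, so $\phi_*$ respects numerical equivalence.
If $\gamma\in H^*(X^f)$ has compact support in the common open set
$X^f-\bigcup\Gamma_i^f=X-\bigcup\Gamma_i$, then $\phi^*\gamma$ is the same class
extended by zero to $X$, and $\mu^*\phi^*\gamma=\nu^*\gamma$.

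Following \cite{H-L}, set $q=-e^{iu}$ and
\[
g(q,x)=\exp\Big\{u^{-2}\sum_{d>0}\frac{x^d}{d^3}\Big\}\cdot(1-x)^{-1/12}.
\]
As in that paper, analytic continuation in $x$ is performed on each coefficient of a
series in $u$.

\begin{lemma}\label{symmetry}
The quotient $\Pi(q,x)/g(q,x)$ is a power series in $u$. Its coefficients are rational
functions of $x$, regular away from $x=1$ and invariant under $x\mapsto x^{-1}$.
\end{lemma}
\begin{proof}
We start from the familiar expansion (compare \cite[\S3.2]{B-B})
\[
\log\Pi=-\sum_{d>0}\frac{x^d}{d}\,\frac{(-q)^d}{(1-(-q)^d)^2}
=\sum_{d>0}\frac{x^d}{d\,(2\sin(du/2))^2}.
\]
Write $(2\sin(t/2))^{-2}=t^{-2}+\frac1{12}+\sum_{h\ge1}a_ht^{2h}$. The first two terms
produce $\log g$. Hence, with $\theta=x\frac{d}{dx}$,
\[
\log(\Pi/g)=\sum_{h\ge1}a_hu^{2h}\sum_{d>0}d^{2h-1}x^d
=\sum_{h\ge1}a_hu^{2h}\,\theta^{2h-1}\Big(\frac{1+x}{2(1-x)}\Big).
\]
Both $\theta$ and $(1+x)/(1-x)$ change sign under $x\mapsto x^{-1}$, so every term is
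invariant. Exponentiating gives the lemma.
\end{proof}

\begin{theorem}\label{flopthm}
Let the classes in $\omega$ be classes on $X^f$ with supports away from the curves
$\Gamma_i^f$.
\begin{enumerate}
\item[(i)] If $\beta\in H_2(X)$ is numerically a multiple of $[\Gamma_1]$, then
\[
Z'(X)_\beta=Z'(X^f)_{-\phi_*\beta}.
\]
\item[(ii)] With $\Phi=\sum_{b\in\Lambda}Z'(\tilde X\mid\nu^*\omega)_b\,v^b$, we have
\begin{align}
Z'(X;v\mid\phi^*\omega)&=\Phi\cdot\prod_{i=1}^{\ell}G(q,v^{[\Gamma_i]}),\label{split1}\\
Z'(X^f;v\mid\omega)&=\Phi\cdot\prod_{i=1}^{\ell}G(q,v^{[\Gamma^f_i]}).\label{split2}
\end{align}
Moreover $G=\Pi$, and the series $G/g$ at $x=v^{[\Gamma_i]}$ and at
$x=v^{\pm[\Gamma_i^f]}$ are equivalent under analytic continuation.
\end{enumerate}
\end{theorem}

\begin{proof}
Blow up $\Gamma_1,\ldots,\Gamma_\ell$ one at a time. At each step the remaining curves
miss the exceptional divisor. So they are still $(-1,-1)$-curves, their classes are
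the images under $p^!$ of their previous classes, and the insertions still vanish on
them. Using Theorem \ref{blowupthm}(ii) $\ell$ times, we get
\[
Z'(X\mid\phi^*\omega)_\beta=\sum_{m_1,\ldots,m_\ell\ge0}G_{m_1}\cdots G_{m_\ell}\cdot
Z'(\tilde X\mid\nu^*\omega)_{\mu^!(\beta-\sum m_i[\Gamma_i])}.
\]
This is (\ref{split1}), and the same argument on $X^f$ gives (\ref{split2}).

\medskip
\noindent{\bf Claim} (compare \cite[Lemma 3.1]{Ke2}){\bf:} If $\alpha\in H_2(X)$ is
numerically $c[\Gamma_1]$ and $\mu^!\alpha$ is effective, then $\alpha=0$.

Indeed, the push-forwards $\alpha$ and $\phi_*\alpha$ are effective on the projective
varieties $X$ and $X^f$. Numerically they are $c[\Gamma_1]$ and $-c[\Gamma_1^f]$, so
$c=0$. An effective class which is numerically trivial is zero.

\medskip
Now take $\omega$ empty and $\beta$ as in (i). By the claim, only the constant term
$1$ of $\Phi$ contributes to the coefficients of $v^{\pm\beta}$ in (\ref{split1}) and
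(\ref{split2}). Since $v^{[\Gamma_i^f]}=v^{-[\Gamma_i]}$, we obtain
\begin{equation}\label{exceptional}
Z'(X)_\beta=\sum_{\sum m_i[\Gamma_i]=\beta}G_{m_1}\cdots G_{m_\ell}
=Z'(X^f)_{-\phi_*\beta},
\end{equation}
which proves (i).

It remains to identify $G$. The $3$-fold $P$ in (\ref{conifold}) is one of the two
projective small resolutions of the nodal quadric in $\PP^4$, and its flop along $C$
is the other. So (\ref{exceptional}) applies to $X=P$ and gives $G_m=Z'(P)_{m[C]}$.
Hence $G=\Pi$ by (\ref{conifold}), and Lemma \ref{symmetry} completes the proof of
(ii).
\end{proof}

The single series $\Phi$ plays the role of both $\Phi_X$ and $\Phi_{X^f}$ in
\cite[Theorem 4.2]{H-L}, where they are defined by relative invariants. Here $\Phi$
consists of absolute invariants of $\tilde X$. This is why the curves can be blown up
in succession, and why the two-component degeneration formula suffices for any number
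of them.

\end{document}
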